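# The Information Required to Make Stable Matching Strategy-Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** No matching rule is both stable and strategy-proof for the two sides of a market. We use domain covers to ask how much information about the realized preferences removes this impossibility. With $n$ agents on each side, announcing a stable matching takes about $n\log n$ bits. We show that $O(\log^2 n)$ bits suffice to implement the deferred acceptance rule on the unrestricted domain, with truth-telling the unique dominant strategy of every agent on both sides. The exponent two is exact: every implementation of this rule needs $\Omega(\log^2 n/\log\log n)$ bits. Moreover, no stable rule is implementable in dominant strategies with polynomially many labels, although $n^2+1$ labels make truth-telling an ex post equilibrium.

## 1 Introduction

Roth (1982) proved that every stable matching rule can be manipulated. His theorem concerns a designer who knows nothing about the realized preferences. A designer who knew them could simply impose a stable matching. This paper asks how much information is needed between these extremes.

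Nakamura (2026) proposed a framework for such questions. The designer covers the preference domain by subsets and commits to one mechanism for each. Once preferences are realized, an executor announces the label of a subset containing them, and the agents play the corresponding mechanism. Nakamura applies the framework to the Green–Laffont impossibility and finds two covers, based on maximal social surplus, that cannot be coarsened.

Coarseness is only a partial comparison. A cover that cannot be coarsened may be far more demanding than another cover with which it is incomparable. To attach a magnitude to an impossibility itself, we minimize over *all* covers the number of bits needed to name a label. We study this quantity for Roth's impossibility.

### 1.1 Main results

Consider a market with $n$ men and $n$ women who have arbitrary strict preferences and may remain single. Let $b^{DA}(n)$ be the least number of bits with which the man-optimal stable rule is implementable in dominant strategies. Let $b^{st}(n)$ be the least number with which some stable rule is.

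Theorem 1 shows that, for absolute constants $c,C>0$ and all large $n$,
$$c\,\frac{(\log n)^2}{\log\log n}\ \le\ b^{DA}(n)\ \le\ C(\log n)^2 .$$
Thus a public message as long as the names of $O(\log n)$ couples removes every incentive to misreport, and the outcome is exactly the Gale–Shapley matching.

Theorem 2 allows the designer to select among stable matchings in any way. It shows that
$$c\,\log n\cdot\log\log\log n\ \le\ b^{st}(n)\ \le\ C(\log n)^2 .$$
The number of mechanisms needed to resolve Roth's impossibility is therefore quasi-polynomial but not polynomial. In particular, no fixed collection of statistics with polynomially many values, such as the number of couples or the sum of ranks on each side, can resolve it. We do not determine the exact order of $b^{st}(n)$.

Both lower bounds come from the requirement of dominance. Proposition 2 shows that the sum of the men's ranks already supports truth-telling as an ex post equilibrium.

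### 1.2 Related literature

Earlier responses to Roth's theorem restrict preferences (Alcalde and Barberà 1994), consider large random markets (Immorlica and Mahdian 2005), or tolerate blocking pairs (Kuwahara and Sugano 2026). We keep the full domain, exact stability, and exact incentives.

Besides Nakamura (2026), the closest paper is Vaccari (2026). He counts the public announcements needed to detect every unilateral misreport in a market with transfers, and obtains truth-telling as an ex post equilibrium. Proposition 2 uses his type of check. Cummings et al. (2016) and Gonczarowski and Thomas (2024) study short broadcasts from which agents infer their assignments using their own information. In our mechanisms, each assignment is inferred from the reports of the *other* agents, as in the impartial rules of de Clippel, Moulin and Tideman (2008).

The proofs borrow several tools. The upper bound uses stable improvement cycles (Erdil and Ergin 2008), heavy children in trees (Sleator and Tarjan 1983), random Fourier features (Rahimi and Recht 2007), and the seed reduction of Newman (1991). The lower bounds encode precedence constraints in preference lists, following Irving and Leather (1986), and replace pairs by cycles, in the manner of Cechlárová and Fleiner (2005). They then use repeated Cauchy–Schwarz arguments of the kind introduced by Babai, Nisan and Szegedy (1992) and applied to pointer jumping by Viola and Wigderson (2009).

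Section 2 sets out the model. Section 3 treats deferred acceptance, Section 4 treats arbitrary stable rules, and Section 5 concludes. The longer proofs are in Appendices A–D.

## 2 The model

### 2.1 Preliminaries

Let $M$ and $W$ be sets of $n\ge4$ men and $n$ women. The *options* of an agent $i$ are the agents on the other side and remaining single, written $\emptyset$. A *preference* $v_i$ is a strict order on these options, and $V$ is the set of all profiles. A partner ranked above $\emptyset$ is *acceptable*. When we describe a preference by listing its acceptable partners, the others are ranked in a fixed order. Logarithms written $\log$ have base two.

A matching $\mu$ is *stable* at $v$ if all matched partners are acceptable and no man and woman prefer each other to their assignments. We use three classical facts (see Gusfield and Irving 1989).

- **(F1)** There is a stable matching $\mu_v$ that every man weakly prefers to every stable matching (Gale and Shapley 1962).
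- **(F2)** All stable matchings match the same set of agents.
- **(F3)** If $m$ and $w$ are partners in some stable matching, no stable matching makes both strictly better off than they are with each other.

A *rule* $F$ assigns a nonempty set of matchings to each profile. It is *stable* if it prescribes only stable matchings. The *deferred acceptance rule* is $F^{DA}(v)=\{\mu_v\}$. A matching-valued function on a product domain $\prod_iD_i\subseteq V$ is *strategy-proof* if no agent $i$ can ever gain by reporting another preference in $D_i$.

### 2.2 Domain-contingent implementation

A *domain cover* is a family $\{D^\lambda\}_{\lambda\in\Lambda}$ of nonempty subsets whose union is $V$. The label $\lambda$ is *valid* at $v$ if $v\in D^\lambda$. A *mechanism* consists of message spaces and a map from message profiles to matchings.

**Definition 1** (Nakamura 2026). A rule $F$ is *implementable under* $\{D^\lambda\}_{\lambda\in\Lambda}$ if there is one mechanism for each label such that, at every $v\in V$,

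(i) the mechanism of each valid label has a dominant-strategy equilibrium, and

(ii) the union of the dominant-strategy outcomes over the valid labels is $F(v)$.

**Definition 2.** The number $b^{DA}(n)$ is the minimum of $\log|\Lambda|$ over covers under which $F^{DA}$ is implementable. The number $b^{st}(n)$ is the minimum over covers under which some stable rule is implementable.

**Observation 1.** $1\le b^{st}(n)\le b^{DA}(n)\le n\log(n+1)$.

The first inequality is Roth's theorem. For the last, announce $\mu_v$ and use a constant mechanism. We know of no better earlier bounds.

## 3 The deferred acceptance rule

### 3.1 An implementing family of mechanisms

A *labeling* is a surjection $\chi:V\to\Lambda$. It defines the cover $D^\lambda=\chi^{-1}(\lambda)$.

**Definition 3.** A labeling is *consistent* if the following holds for every set $T$ of at most three agents that contains a man. Whenever $v$ and $v'$ have the same label and agree outside $T$, some man $m\in T$ satisfies $\mu_v(m)=\mu_{v'}(m)$.

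Given a consistent labeling, define the mechanism for $\lambda$ as follows. Each agent sends either a preference or a *test* $(i,a,b)$, where $i$ is an agent and $a,b$ are distinct options of $i$. A test is *active* if all agents outside $\{i,a,b\}$ send it. Since $2n\ge8$, at most one test is active.

1. If $(i,a,b)$ is active, then $i$ receives $b$ if he reports a preference ranking $b$ above $a$, and receives $a$ otherwise. All remaining agents are single.
2. If no test is active, then $m$ and $w$ are matched exactly when there is $v\in D^\lambda$ such that $\mu_v(m)=w$ and every $j\notin\{m,w\}$ reports $v_j$.

Clause 2 decides each couple without consulting its members. Clause 1 serves only to make the dominant strategy unique.

**Proposition 1.** *If $\chi$ is consistent, these mechanisms are well defined and implement $F^{DA}$. In each of them, truth-telling is the unique dominant strategy for every agent and every preference.*

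*Proof.* Suppose that clause 2 selects distinct pairs $(m,w)$ and $(m,w')$, with witnesses $v$ and $v'$. The witnesses agree outside $\{m,w,w'\}$ and give $m$ different partners, contrary to consistency. If it selects distinct pairs $(m,w)$ and $(m',w)$, the witnesses agree outside $\{m,m',w\}$, and both men have different partners under the two witnesses. This is again impossible. Hence the outcome is a matching.

Fix an agent $j$ and the others' messages. If at most one of the others sends a test, no test can be active, and $j$'s assignment does not depend on his message. If at least two of them send tests, clause 2 cannot match $j$. He is then single unless a test involving him is active, and whether such a test is active does not depend on his message.

Thus $j$'s message affects his assignment only in an active test $(j,a,b)$, where truth-telling is optimal. Every other message gives him the worse option in some such test. So truth-telling is uniquely dominant.

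Finally, let the reports be $v\in D^\lambda$. Clause 2 selects every couple of $\mu_v$. If it selects $(m,w)$ with witness $v'$, consistency for $T=\{m,w\}$ gives $\mu_v(m)=w$. The outcome is therefore $\mu_v$. ∎

Because play reveals the profile, these mechanisms also verify label validity in Nakamura's sense.

### 3.2 The information requirement

**Theorem 1.** *There are constants $c,C>0$ such that, for all large $n$:*

*(i) there is a consistent labeling with $\log|\Lambda|\le C(\log n)^2$, and hence $b^{DA}(n)\le C(\log n)^2$;*

*(ii) $b^{DA}(n)\ge c(\log n)^2/\log\log n$.*

### 3.3 Intuition behind the proof of Theorem 1

If three agents could induce only polynomially many matchings, a short checksum of $\mu_v$ would be a consistent labeling. The obstacle is that one man can induce exponentially many matchings without changing his own partner, by varying his rejected proposals.

This influence travels along a forest, in which the parent of a man is the best suitor rejected by his wife. Give each man a weight that counts his descendants outside his largest branch. We keep one checksum for each $s=1,2,4,\dots$, and this checksum ignores men of weight at most $s/2$. Suppose we guess the partner and the largest branch of a man of weight about $s$. His remaining influence on checksum $s$ is then bounded by a constant, so $O(\log n)$ bits identify his partner. There are about $\log n$ checksums, which gives (i).

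For (ii), we arrange small markets along a tree of depth about $\log n/\log\log n$. At each node, one man's rejected proposals set the states of the markets below him. His own state determines which part of his list matters. The women's incentives force a strategy-proof mechanism to guess his choice from that part, and a guess succeeds with probability $n^{-\Omega(1)}$. A mechanism can correlate its guesses at different nodes. We show that each level of the tree nevertheless costs $\Omega(\log n)$ bits.

## 4 Arbitrary stable rules

### 4.1 The information requirement

**Theorem 2.** *There are constants $c,C>0$ such that, for all large $n$,*
$$c\,\log n\cdot\log\log\log n\le b^{st}(n)\le C(\log n)^2 .$$
*In particular, no stable rule is implementable with polynomially many labels.*

The upper bound follows from Theorem 1. For the lower bound, a man at each node bounds the states below him from one side, and a woman bounds them from the other. The mechanism may pick any state between the bounds. Since the gap has a random order of magnitude, its pick is hard to predict from at least one of the two bounds. The agent who controls the other bound then plays the role of the man in Theorem 1(ii).

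Both lower bounds are proved against fixed distributions of profiles. They therefore also describe what a designer can achieve with no information.

**Corollary 1.** *For large $n$, some lottery over strategy-proof functions on $V$ selects $\mu_v$ with probability at least $2^{-C(\log n)^2}$ at every $v$. Every such lottery selects $\mu_v$ with probability at most $2^{-c(\log n)^2/\log\log n}$ at some profile, and selects a stable matching with probability at most $n^{-c\log\log\log n}$ at some profile.*

*Proof.* For the first claim, draw a label of Theorem 1(i) uniformly and apply clause 2. For the others, average the bounds of Appendices C and D over the lottery. ∎

### 4.2 Comparison with ex post equilibrium

Let $R(v)\in\{0,\dots,n^2\}$ be the number of pairs $(m,w)$ such that $m$ prefers $w$ to $\mu_v(m)$. For a label $\lambda$, consider the direct mechanism that responds to reports $v$ by selecting $\mu_v$ if $R(v)=\lambda$, and by leaving everyone single otherwise.

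**Proposition 2.** *At every profile $v$ with $R(v)=\lambda$, truth-telling is a Nash equilibrium of this mechanism.*

*Proof.* A deviation that changes $R$ leaves the deviator single, which is no improvement. No man can profitably manipulate deferred acceptance (Dubins and Freedman 1981; Roth 1982). If a woman manipulates it profitably, every man is weakly worse off (Ashlagi and Klijn 2012). Since the matching changes, some man is strictly worse off, so $R$ changes. ∎

## 5 Conclusion

Roth's impossibility can be resolved with exponentially less information than is needed to describe a stable matching. For deferred acceptance the requirement is $(\log n)^{2-o(1)}$ bits. For every stable rule it eventually exceeds any fixed multiple of $\log n$.

These numbers measure what the executor must announce. They do not measure what the executor must learn: our labels are checksums of the whole profile, and we have not optimized the constants. The lower bounds hold however the label is obtained. It remains open whether the factor $\log\log n$ in Theorem 1 can be removed, and whether some stable rule needs substantially fewer bits than deferred acceptance.

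# Appendix: Omitted proofs

## A Proof of statement (i) of Theorem 1

Fix $v$. A man is a *suitor* of $w$ if he is acceptable to $w$ and prefers $w$ to his assignment in $\mu_v$. By stability, a single woman has no suitor, and a married woman prefers her husband to every suitor. The *parent* of a man is his wife's best suitor, if he has a wife and she has a suitor.

**Lemma 1.** *The parent relation has no cycle.*

*Proof.* Given a cycle, give the wife of each man on it to his parent. These men are better off, and all partners remain acceptable. In a blocking pair $(m,w)$ of the new matching, $m$ would be a suitor of $w$. But a woman with a suitor has either her former husband or her best suitor. The new matching is thus stable, contrary to (F1). ∎

In the resulting forest, let $\mathrm{size}(m)$ count the descendants of $m$, including $m$. For each man with children, call one child of largest size *heavy*. The *weight* $\omega_v(m)$ is $\mathrm{size}(m)$ minus the size of his heavy child, and is $1$ for a leaf.

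For each power of two $s$ with $1\le s\le n$, put
$$\varphi_s(t)=\min\{1,\max\{0,\,2t/s-1\}\}.$$
Define $\psi^s_v\in\mathbb R^{M\times(W\cup\{\emptyset\})}$ to have entry $\varphi_s(\omega_v(m))$ at $(m,\mu_v(m))$ for each $m$, and zero elsewhere.

For $|T|\le3$, let $\mathcal V(v,T)$ be the set of profiles that agree with $v$ outside $T$ and in which each member of $T$ lists at most two partners. This set has at most $(n+1)^6$ elements and depends on $v$ only through $v_{-T}$.

**Lemma 2.** *If $\omega_v(m)<2s$ for every man $m\in T$, then $\|\psi^s_v-\psi^s_{v^\circ}\|_1\le48$ for some $v^\circ\in\mathcal V(v,T)$.*

*Proof.* Define $v^\circ$ by shortening lists while preserving their order. Each man in $T$ keeps his wife and his heavy child's wife, and each woman in $T$ keeps her husband and her best suitor, whenever these exist. Write $\mu=\mu_v$ and $\mu^\circ=\mu_{v^\circ}$. The matching $\mu$ is stable at $v^\circ$. Hence all men weakly prefer $\mu^\circ$, and the two matchings match the same agents.

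Let $\Delta$ be the union of the subtrees rooted at the non-heavy children of men in $T$. Then $|\Delta|<6s$, and $M\setminus\Delta$ is closed under taking parents.

**Step 1.** We show, by induction on depth, that each $m\notin\Delta$ has the same assignment and the same parent at $v^\circ$ as at $v$. This is clear if $m$ is single, so let $w=\mu(m)$.

If $m$ has a parent $p$, then $\mu^\circ(p)=\mu(p)$ by induction. Moreover, $p$ and $w$ remain mutually acceptable at $v^\circ$, because $p$ is her best suitor and, if $p\in T$, then $m$ is his heavy child.

Suppose that $\mu^\circ(w)=m'\ne m$. Then $m'$ prefers $w$ to $\mu(m')$, so he is her suitor at $v$. Hence $p$ exists, $p\ne m'$, and $(p,w)$ blocks $\mu^\circ$, a contradiction. Thus $\mu^\circ(m)=w$. Every suitor of $w$ at $v^\circ$ is a suitor at $v$, and $p$, if he exists, remains one. So the parent is unchanged.

**Step 2.** By Step 1, both forests arise from one forest on $M\setminus\Delta$ by adding $|\Delta|$ vertices one at a time, each as a new root or leaf. It suffices to show that one addition changes the vector $(\varphi_s(\omega(m)))_m$ by at most $4/s$ in $\ell_1$, where absent men have entry zero. The total distance is then at most $2\cdot6s\cdot4/s=48$.

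For $s=1$, only the new entry changes, by $1$. Let $s\ge2$, so that the new entry is zero. Regard the new vertex as having size zero before the addition. An ancestor's weight rises by one if its child toward the new vertex is not a largest child. No other weight changes.

List the ancestors whose weights rise as $m_1,m_2,\dots$, from the bottom up. Before the addition,
$$\omega(m_{i+1})>\mathrm{size}(m_i)\ge\omega(m_i),\qquad \mathrm{size}(m_{i+1})>2\,\mathrm{size}(m_i).$$
Their weights therefore increase along the list, and $\omega(m_{i+2})>2\omega(m_i)$. At most two have weight in $[s/2,s)$. Only those entries change, each by $2/s$. ∎

**The labeling.** Fix $s$ and omit it from the notation. Let $\mathcal C(v)$ consist of all vectors $\psi_{v^\circ}$ and $\psi_{v^\circ}+e$, where $|T|\le3$, $v^\circ\in\mathcal V(v,T)$, and $e$ is a unit coordinate vector. Then $|\mathcal C(v)|=n^{O(1)}$.

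Let $g$ have independent centered normal coordinates of variance $1/2500$, so that
$$\mathbb E\cos\langle g,z\rangle=\kappa(z):=\exp(-\|z\|_2^2/5000).$$
Put $\delta=10^{-5}$. Call a tuple $(g_1,\dots,g_k)$ *good for* $v$ if
$$\Big|\frac1k\sum_{i=1}^k\cos\langle g_i,\psi_v-y\rangle-\kappa(\psi_v-y)\Big|\le\delta\quad\text{for all }y\in\mathcal C(v).$$
By Hoeffding's inequality, for some $k=O(\log n)$, a tuple of independent copies of $g$ is good for any given $v$ with probability at least $1/2$. Since $\log|V|=O(n^2\log n)$, there is a fixed list of $O(n^2\log n)$ tuples containing a good one for every profile.

For each $s$, the label of $v$ records the index of the first good tuple and the $k$ integers
$$\big\lfloor(\langle g_i,\psi_v\rangle\bmod2\pi)/\delta\big\rfloor .$$
This takes $O(\log n)$ bits for each $s$, and $O(\log^2n)$ bits in total. If $v$ and $v'$ have the same label, then for each $s$,
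$$|\kappa(\psi_v-y)-\kappa(\psi_{v'}-y)|\le3\delta\quad\text{for all }y\in\mathcal C(v)\cap\mathcal C(v').\tag{A.1}$$

**Consistency.** Let $v,v',T$ be as in Definition 3. Let $m$ be a man of largest weight $\omega_v$ in $T$, and choose $s$ with $s\le\omega_v(m)<2s$. Take $v^\circ$ from Lemma 2. Let $y=\psi_{v^\circ}$, and let $e$ be the unit vector at $(m,\mu_v(m))$.

Both $y$ and $y+e$ belong to $\mathcal C(v)\cap\mathcal C(v')$. Both are within Euclidean distance $49$ of $\psi_v$, so the corresponding values of $\kappa$ exceed $1/2$. By (A.1), replacing $\psi_v$ with $\psi_{v'}$ changes the natural logarithm of each value by at most $7\delta$. For every vector $\psi$,
$$5000\,[\ln\kappa(\psi-y-e)-\ln\kappa(\psi-y)]=2\langle\psi-y,e\rangle-1 .$$
Hence $|\langle\psi_v-\psi_{v'},e\rangle|\le2500\cdot14\delta<1$. Since $\langle\psi_v,e\rangle=1$, we get $\langle\psi_{v'},e\rangle>0$, which means $\mu_{v'}(m)=\mu_v(m)$. Proposition 1 completes the proof. ∎

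## B Proof preliminaries for the lower bounds

Suppose that $F$ is implementable under a cover. Fix $\lambda$, let $D_i$ be the projection of $D^\lambda$ to agent $i$, and choose a dominant strategy for each preference in $D_i$. This gives a strategy-proof function $f$ on $\prod_iD_i$ with $f(v)\in F(v)$ on $D^\lambda$, as in Nakamura (2026, Lemma 1).

Under any distribution on $V$, some $D^\lambda$ has probability at least $1/|\Lambda|$. It therefore suffices to find a distribution under which every strategy-proof function on a product domain is rarely both defined and correct.

### B.1 The skeleton market

Fix a finite rooted tree with root $o$ and an integer $Q\ge3$, and write $[Q]=\{1,\dots,Q\}$. Each non-root node $c$ has a *corridor*: nondecreasing maps $a_c,b_c:[Q]\to[Q]$ with
$$a_c(1)=1,\qquad b_c(Q)=Q,\qquad a_c(q+1)\le b_c(q)\ \text{ for }q<Q.$$

Each node $u$ has men $m_{u,i}$ and women $w_{u,i}$, indexed by $i\in\mathbb Z_{Q+1}$. For $q\in[Q]$, the pairs $(m_{u,i},w_{u,i+q})$ are mutually acceptable and have *level* $q$. Men prefer lower levels and women prefer higher levels. The *leaders* of $u$ are $m_u=m_{u,0}$ and $w_u=w_{u,0}$.

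For each child $c$ of $u$ and each $1\le j<Q$, add two mutually acceptable pairs, called *links*.

- Woman $w_{c,j}$ ranks $m_u$ between her partners of levels $j$ and $j+1$. He ranks her above his level-$q$ partner exactly when $j<a_c(q)$.
- Man $m_{c,j}$ ranks $w_u$ between his partners of levels $j$ and $j+1$. She ranks him above her level-$q$ partner exactly when $j\ge b_c(q)$.

Break remaining ties in a fixed order. Finally, truncate the lists of $m_o$ and $w_o$ just after their level-2 partners. A vector $(q_u)$ defines the *level matching* that uses all pairs of level $q_u$ at each node $u$.

**Lemma 3.** *The stable matchings of the skeleton are exactly the level matchings with $q_o=2$ and*
$$a_c(q_u)\le q_c\le b_c(q_u)\quad\text{whenever $c$ is a child of $u$.}\tag{B.1}$$

*Proof.* First omit the truncation. No level pair blocks a level matching. The link $(m_u,w_{c,j})$ blocks it exactly when $q_c\le j<a_c(q_u)$, and $(m_{c,j},w_u)$ blocks it exactly when $b_c(q_u)\le j<q_c$. So a level matching is stable exactly when (B.1) holds. Solutions exist for every $q_o$. By (F2), every stable matching is perfect.

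Given $c$ and $j<Q$, let $q$ be largest with $a_c(q)\le j$. The corridor conditions give $b_c(q)\ge j+1$. Thus $q_u=q$ is compatible with both $q_c=j$ and $q_c=j+1$. In particular, every level of a node is compatible with some level of its parent, so any compatible pair extends to a solution of (B.1).

With $(q_u,q_c)=(q,j+1)$, both $m_u$ and $w_{c,j}$ prefer their assignments to each other. With $(q_u,q_c)=(q,j)$, the same holds for $m_{c,j}$ and $w_u$. By (F3), no stable matching uses a link.

In a stable matching, let $q$ be the highest level used at $u$. If $q>1$ and $(m_{u,i},w_{u,i+q})$ is matched, then $w_{u,i+q-1}$ must have a partner of level $q$, or she would block with $m_{u,i}$. Repeating this around the cycle shows that all pairs at $u$ have level $q$. This is also true if $q=1$.

Now impose the truncation. The solutions with $q_o=2$ remain stable, so all stable matchings are still perfect. A perfect stable matching of the truncated market is stable in the original market, and the truncation forces $q_o=2$. ∎

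### B.2 Blocks

Fix a large integer $K$, and put $L=K^4$ and $N=8K^{10}$. We replace each acceptable level pair that contains a leader by a *block*. We describe the block for a pair $(m,w)$ in which $m$ is the leader. For a woman leader, exchange the sides.

The block has $L$ layers of $N$ new women each, called *layered* women, and one more woman $e$. Order the layers cyclically as $1,\dots,L,\{e\}$. Each new woman $z$ has a successor $\mathrm{next}(z)$ in the following layer. The successor $z_1=\mathrm{next}(e)$ is fixed in advance. The *path* is $\Pi=\{z_1,\dots,z_L\}$, where $z_{i+1}=\mathrm{next}(z_i)$. We write $z_{L+1}=e$.

For each new woman $z$ there is a new man $g_z$. Let $t=g_{z_1}$. Preferences are as follows.

- Woman $z$ lists $g_z$, then $m$, then $g_{\mathrm{next}(z)}$.
- Man $g_z\ne t$ lists the women of the layer preceding $z$ in a fixed order, then $z$.
- Man $t$ lists $e$, then $w$, then $z_1$. Woman $w$ lists $t$ in place of $m$.
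- In place of $w$, man $m$ lists a sequence of $K^2N$ distinct layered women, his *block list*, followed by $e$.

**Lemma 4.** *Every stable matching of the expanded market induces a stable matching of the skeleton, in which a replaced pair is matched exactly when its leader is matched inside its block. A leader who is matched inside a block and lists a member of its path is matched on the path. The man-optimal stable matching induces the man-optimal one.*

*Proof.* It suffices to treat one replacement. Take a stable matching after the replacement. Each $g_z$ is matched, since $z$ ranks him first. By induction on layers, each layered $z\notin\Pi$ is matched with $g_z$, because any other woman who accepts $g_z$ lies off the path in the preceding layer.

The remaining new agents form an alternating cycle. If $t$ is not matched with $w$, there are two possibilities, and in both $m$ is outside the block.

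- In the *closed* state, each $z_i$ has $g_{z_i}$. Then $t$ prefers $w$ to his partner, so $w$ prefers her assignment to $t$.
- In the *open* state, each $z_i$ has $g_{\mathrm{next}(z_i)}$. Then $e$ prefers $m$ to her partner, so $m$ prefers his assignment to the whole block.

In either state, $(m,w)$ does not block the induced matching.

If $t$ is matched with $w$, exactly one $z_i$ has no new man. The earlier $z_j$ have $g_{\mathrm{next}(z_j)}$, and the later ones have $g_{z_j}$. Then $z_i$ has $m$, since otherwise she would block with $g_{\mathrm{next}(z_i)}$. If $z_i=e$, every path woman prefers $m$ to her partner, so he lists none of them. Comparisons for all other old pairs are unchanged. This proves the first two claims.

Conversely, take a stable matching before the replacement. If it contains $(m,w)$, match $t$ with $w$, and match $m$ with the listed $z_i$ of smallest index. Otherwise use the open state if $m$ prefers his assignment to $w$, and the closed state if not. Complete the block as described above.

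The result is stable. Every new woman has her first choice, except for some women $z_j$ whose first choice prefers his own partner. Each of these women either has $m$ or is ranked by $m$ below his assignment. Finally, $t$ prefers $w$ to his partner only in the closed state, where she prefers her assignment to him.

So every stable matching is induced by one in the expanded market. Since inducing preserves the weak preferences of the old men, the last claim follows. ∎

### B.3 What strategy-proofness implies

Let $n$ be large, put $K=\lfloor n^{1/50}\rfloor$, and assume that $Q$ times the number of nodes is at most $\sqrt K$. Draw the corridors from any distribution. Independently of them and of each other, draw all block lists and all unspecified successors uniformly. Let $x$ denote the collection of these variables and $P$ its law.

The *link data* of $m_u$ are the maps $a_c$ for the children $c$ of $u$. Those of $w_u$ are the maps $b_c$. A leader's link data and block lists affect only that leader's preference.

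There are at most $2K$ blocks, so the expanded market has $O(K^{15})$ agents. Let $P^*$ be the distribution on $V$ formed by $K^{31}$ independent copies of it on disjoint sets of agents. Any remaining agents find nobody acceptable.

**Lemma 5.** *Let $f$ be strategy-proof on $\prod_iD_i$. Suppose that, with $P^*$-probability $\alpha\ge2^{-(\log n)^3}$, the profile lies in this domain and $f$ selects a stable matching. Then there are an event $Z$ with $P(Z)\ge\alpha/n$, functions $q_u:Z\to[Q]$, and events $A_{i,q}$ for all leaders $i$ and levels $q$, with the following properties.*

*(a) The event $A_{i,q}$ does not depend on $i$'s link data or on $i$'s block lists at levels other than $q$. Given all variables except $i$'s block list at level $q$, it has probability at most $1/K$.*

*(b) On $Z$, we have $q_o=2$ and (B.1), and $A_{i,q_u}$ occurs for both leaders $i$ of every node $u$.*

*(c) Two points of $Z$ that differ only in the link data of one leader of $u$ have the same $q_u$.*

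*If $\alpha$ is instead the probability that $f$ is defined and selects $\mu_v$, we may also require $q_c=a_c(q_u)$ on $Z$ whenever $c$ is a child of $u$.*

*Proof.* We consider only preferences that have positive probability.

**Step 1: choosing a copy.** Call a leader's preference $\sigma$ *rich* for one of his blocks if the following holds. For every ordered pair $z',z$ of distinct layered members of that block, $D_i$ contains a preference that differs from $\sigma$ at most in this block list and begins the list with $z',z$. Richness does not depend on the block list itself. If $\sigma$ is not rich, redrawing the list gives a preference outside $D_i$ with probability at least $(LN)^{-2}$.

Let $\delta_j$ be the probability that some agent $i$ in copy $j$ has a preference outside $D_i$. Since $\prod_j(1-\delta_j)\ge\alpha$, at least half of the copies satisfy $\delta_j\le2(\log n)^3/K^{31}$.

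In such a copy, every possible preference of every new agent is in the domain, since it has probability at least $1/N$. Also, all leaders are rich for all their blocks except with probability $2K(LN)^2\delta_j\le1/2$. By independence, the probability that richness fails in every such copy is at most $2^{-K^{31}/2}\le\alpha/2$.

Hence, for one such copy, the event $Z_0$ that $f$ succeeds and all leaders of the copy are rich for all their blocks has probability at least $\alpha/(2K^{31})$. Fix the other copies so that this bound persists, and work with the chosen copy under $P$.

**Step 2: menus.** Fix a block, say with leader $m$. Let $\Gamma$ be the set of its layered women whom $m$ can obtain by reporting a preference in $D_m$ that is rich for this block, given the others' preferences. Put $\Gamma=\emptyset$ if the others' preferences are outside the domain. We claim that changing $\mathrm{next}(z)$ for some $z\in\Gamma$ leaves $\Gamma$ unchanged.

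The change affects only $z$'s preference, and only below $m$. Her incentive constraints therefore imply that each report of $m$ obtains $z$ before the change if and only if it does so afterward. Let $\sigma$ be a rich report that obtains $z$. It obtains $z$ afterward too.

Take another $z'\in\Gamma$. Let $\sigma'\in D_m$ differ from $\sigma$ at most in this block list and begin it with $z',z$. Then $\sigma'$ is rich. Before the change, $\sigma'$ does not obtain $z$, because $z'$ is attainable. So it does not obtain $z$ afterward either.

Since $z$ remains attainable, $\sigma'$ then obtains someone it ranks above $z$. She cannot be ranked above the block, or a man with preference $\sigma$ would gain by reporting $\sigma'$. She is therefore $z'$. Thus the new set contains $\Gamma$, and reversing the change gives equality.

**Step 3: small menus rarely follow the path.** Call the block *exceptional* if $|\Gamma|\le K^5$ and $|\Gamma\cap\Pi|>K$. We show that this has probability at most $2^{1-K}$.

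Say that $z'$ *leads to* $z$ if iterating $\mathrm{next}$ from $z'$ zero or more times reaches $z$ before $e$. Fix a layered $z$, and let $Y_j$ count the women $j$ layers earlier who lead to her. Then $Y_0=1$, and given $Y_j$, the variable $Y_{j+1}$ is binomial with parameters $N$ and $Y_j/N$. For $0\le\theta\le1$,
$$\mathbb E\exp(\theta Y_{j+1})\le\mathbb E\exp((\theta+\theta^2)Y_j).$$
Starting from $1/(4L)$, the first $L$ iterates of $\theta\mapsto\theta+\theta^2$ are at most $1/(2L)$. So $\mathbb E\exp(Y_j/(4L))\le2$, and $P(Y_j>4LK)\le2\exp(-K)$. By a union bound, all these counts, for all $z$, are at most $4LK$ except with probability $2^{-K}$.

For a set $G$ of at most $K^5$ layered women, let $H_G$ be the event that at most $N/2$ women in each layer lead to a member of $G$. The preceding bounds on the counts imply every $H_G$, since $K^5\cdot4LK=N/2$.

Condition on all variables except the successors of members of $G$. This determines $H_G$, because only the first visit to $G$ matters. By Step 2, it also determines whether $\Gamma=G$. On $H_G$, each time the path visits $G$ before layer $L$, its next step is fresh and uniform, and it returns to $G$ with probability at most $1/2$. Hence
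$$P(\Gamma=G,\ H_G,\ |G\cap\Pi|>K)\le2^{-K}P(\Gamma=G).$$
Summing over $G$ proves the claim.

**Step 4: the events.** Let $A_{i,q}$ be the event that $i$'s block at level $q$ is not exceptional, that the block list contains a member of $\Gamma$, and that the first such member lies on the path. If there is no such block, let $A_{i,q}$ be empty.

Neither $\Gamma$ nor $\Pi$ depends on $i$'s preference. If $|\Gamma|>K^5$, symmetry bounds the conditional probability of $A_{i,q}$ by $L/|\Gamma|\le1/K$. If $|\Gamma\cap\Pi|\le K$, the bound is $K\cdot K^{-2}$, since each layered member is listed with probability $K^{-2}$. This proves (a).

A block list misses the path with probability at most $\exp(-K^2)$. Obtain $Z$ from $Z_0$ by removing the points at which some block is exceptional or some block list misses its path. Then
$$P(Z)\ge\frac{\alpha}{2K^{31}}-2K\big(2^{1-K}+\exp(-K^2)\big)\ge\frac\alpha n .$$

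On $Z$, let $(q_u)$ be the levels of the skeleton matching induced by $f$. By Lemma 4, each leader of $u$ is matched on the path of the block at level $q_u$. By richness, this partner belongs to $\Gamma$. By strategy-proofness, no member of $\Gamma$ is listed earlier. Together with Lemma 3, this gives (b).

Changing a leader's link data does not change that leader's ranking of block members. If both points are in $Z$, strategy-proofness therefore gives the leader the same partner at both, which proves (c). The final assertion holds because the man-optimal solution of (B.1) is $q_c=a_c(q_u)$. ∎

## C Proof of statement (ii) of Theorem 1

Use the complete $D$-ary tree of depth $h$, where
$$h=\Big\lfloor\frac{\log n}{1000\log\log n}\Big\rfloor,\quad D=\lceil(\log n)^3\rceil,\quad B=6h,\quad Q=3B^h .$$
For large $n$, the number of nodes times $Q$ is at most $(\log n)^{5h}\le\sqrt K$.

Let $b_c\equiv Q$ and $a_c(1)=1$. For $q\ge2$, let $a_c(q)=\min\{Q,\,Bq+d_c(q)\}$, where the digits $d_c(q)\in\{0,\dots,B-1\}$ are independent and uniform. Starting from $q_o=2$, the recursion $q_c=a_c(q_u)$ gives levels in $[2,3B^j)$ at depth $j$. So the minimum with $Q$ never binds.

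A *system* at a node $u$ of depth $j$ consists of an initial level in $[2,3B^j)$ and a family of events $A_{m_{u'},q}$, for nodes $u'$ in the subtree of $u$, that satisfy Lemma 5(a). These events are functions of the link data and block lists of the male leaders in that subtree. The system *passes* if $A_{m_{u'},q_{u'}}$ occurs at every $u'$, with levels generated from the initial level by the recursion. Put $\gamma=\log K-1$.

**Claim.** *Let $u$ have depth $h-p$. Any $k\ge1$ systems at $u$ with distinct initial levels all pass with probability at most $2^{-kp\gamma/4}$.*

*Proof.* We use induction on $p$. The case $p=0$ is trivial. Let $p\ge1$, and let the initial levels be $q^1,\dots,q^k$.

Let $E$ be the event that all $k$ systems pass at the node $u$ itself. Given all variables other than $m_u$'s block lists, the $k$ conditions concern distinct independent lists. So $P(E)\le K^{-k}$. Also, $E$ does not depend on $m_u$'s link data.

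Let $\zeta$ be the conditional probability that all systems pass at all nodes below $u$, given everything except $m_u$'s link data. By Cauchy–Schwarz, the probability in the claim is
$$\mathbb E[\mathbf 1_E\,\zeta]\le K^{-k/2}(\mathbb E\zeta^2)^{1/2}.\tag{C.1}$$

Now $\mathbb E\zeta^2$ is the probability of passing below $u$ under two independent versions $d,d'$ of $m_u$'s digits, with all other variables shared. A child $c$ receives the $2k$ initial levels $Bq^i+d_c(q^i)$ and $Bq^i+d'_c(q^i)$. Two of these can coincide only if they have the same index $i$.

Over all children, the number of coincidences is binomial with mean $kD/(6h)$. By the Chernoff bound, it is at least $kD/h$ with probability at most $2^{-kD/h}$. Otherwise some child, determined by $d$ and $d'$, receives at least $(2-1/h)k$ distinct levels. Fixing all variables outside its subtree leaves that many systems at the child, with distinct initial levels. By induction and $D\ge h^2\gamma$,
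$$\mathbb E\zeta^2\le2^{-kD/h}+2^{-(2-1/h)k(p-1)\gamma/4}\le2\cdot2^{-(2-1/h)k(p-1)\gamma/4}.$$
Since $\sqrt2\,K^{-k/2}\le2^{-k\gamma/2}$ and $p\le h$, the logarithm of the right side of (C.1) is at most
$$-\frac{k\gamma}2-\frac{k(p-1)\gamma}4+\frac{k\gamma}8\le-\frac{kp\gamma}4 .\qquad∎$$

Let a strategy-proof function on a product domain select $\mu_v$ with $P^*$-probability $\alpha$. If $\alpha\ge2^{-(\log n)^3}$, apply Lemma 5. After the successors and the female leaders' block lists are fixed, its events form one system at the root, and this system passes on $Z$. Hence $\alpha/n\le2^{-h\gamma/4}$. In all cases,
$$\alpha\le2^{-\Omega((\log n)^2/\log\log n)},$$
which proves the statement. ∎

## D Proof of Theorem 2

**Step 1: the distribution.** Put
$$h=\lfloor\tfrac12\log\log\log n\rfloor,\quad \eta=2^{-h2^h},\quad S=\eta^{-2},\quad U_j=16^{S(h-j)},\quad Q=U_0 .$$
Use the complete tree of depth $h$ and arity $D=\lceil(\log n)^4\rceil$. Since $S=(\log n)^{o(1)}$, both $Q$ and the number of nodes are $n^{o(1)}$.

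For each node $c$ of depth $j\ge1$, independently draw $\ell_c$ uniformly from $\{0,\dots,8^SU_j-1\}$ and a *scale* $s_c$ uniformly from $[S]$. Put $r_c=\ell_c+4^{s_c}U_j$. We regard $(\ell_c,r_c)$ as the underlying variables. Define the corridor by $a_c(1)=1$ and
$$a_c(q)=\min\{Q,q+\ell_c\}\ \ (q\ge2),\qquad b_c(q)=\min\{Q,q+r_c\}.$$
Thus the link data of $m_u$ and $w_u$ are the vectors $(\ell_c)$ and $(r_c)$ over the children of $u$.

Let a strategy-proof function on a product domain select a stable matching with $P^*$-probability $\alpha$. We show that $\alpha\le n^{-\Omega(h)}$. We may assume $\alpha\ge2^{-(\log n)^3}$ and apply Lemma 5.

On $Z$, the minimum with $Q$ never binds, so $q_c-q_u\in[\ell_c,r_c]$. Say that $c$ *leans to the man* if $q_c-q_u\le(\ell_c+r_c)/2$, and that it *leans to the woman* otherwise.

**Step 2: duplication.** Fix a branch $o=u_0,u_1,\dots,u_h$ and a sequence $\tau=(\tau_0,\dots,\tau_{h-1})$ of sides. Let $i_j$ be the leader of $u_j$ on side $\tau_j$.

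We define laws $P_j$ and $\tilde P_j$ on $2^j$-tuples of points $x$. The points in a tuple differ only in the link data of $i_0,\dots,i_{j-1}$. Start with $P_0=P$ and $\tilde P_0=P(\cdot\mid Z)$. For a tuple $X$ of order $j$, its *remainder* $\bar X$ is $X$ with the link data of $i_j$ erased.

Let $P_{j+1}$ be the law of $(X,X')$, where $X$ and $X'$ each have law $P_j$, share their remainder, and are independent given it. Define $\tilde P_{j+1}$ from $\tilde P_j$ in the same way. Under $P_j$, the link data of $i_j$ and the block lists have the same conditional laws, given the other variables, as under $P$. Each order-$j$ subtuple in this recursive construction of a $\tilde P_h$-sample has law $\tilde P_j$.

Let $\rho_j$ be the density of $\tilde P_j$ with respect to $P_j$, and let $\bar\rho_j$ be the corresponding density of the remainder. Then
$$\rho_{j+1}(X,X')=\rho_j(X)\,\rho_j(X')/\bar\rho_j(\bar X).\tag{D.1}$$
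Relative entropy therefore at most doubles at each step. For all $j\le h$,
$$\mathrm{KL}(\tilde P_j\|P_j)\le2^h\ln(1/P(Z))\le2^{h+1}(\log n)^3 .$$

**Step 3: choosing the branch and the sides.** A child $c$ of $u_j$ *collides* in $(X,X')$ if $s_c$ is the same in both halves. Under $P_{j+1}$, these events are independent across children, and each has probability at most $2/S$. Indeed, $s_c$ is uniform given $\ell_c$. It is also uniform given $r_c$ whenever $4^SU_{j+1}\le r_c<8^SU_{j+1}$, and this fails with probability at most $2^{1-S}\le1/S$.

Relative entropy with respect to a product measure is superadditive. With Pinsker's inequality, this shows that the average collision probability over children under $\tilde P_{j+1}$ is at most
$$2/S+\sqrt{2^h(\log n)^3/D}\le3/S .$$
The law $\tilde P_{j+1}$ depends on the branch only through $u_0,\dots,u_j$. By averaging over a uniformly random branch, we can fix one for which
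$$\sum_\tau\sum_{j<h}\tilde P_{j+1}(u_{j+1}\text{ collides})\le3h2^h/S .$$

For this branch, choose $\tau$ so that, with $\tilde P_0$-probability at least $2^{-h}$, each $u_{j+1}$ leans to side $\tau_j$. Call a point with this property *aligned*. By Cauchy–Schwarz at each duplication, all $2^h$ points of a $\tilde P_h$-sample are aligned with probability at least $\eta$.

The probability that $u_{j+1}$ collides in some subtuple of order $j+1$, for some $j$, is at most $3h4^h/S\le\eta/2$. Call a sample *regular* if all its points are aligned and no such collision occurs. Regular samples have probability at least $\eta/2$.

**Step 4: regular samples have distinct levels.** We show that, in each order-$j$ subtuple of a regular sample, the $2^j$ values of $q_{u_j}$ are pairwise at least $U_j$ apart. This is trivial for $j=0$.

Consider a subtuple $(X,X')$ of order $j+1$, and put $c=u_{j+1}$. By Lemma 5(c), corresponding points of $X$ and $X'$ have the same $q_{u_j}$. Every increment $q_c-q_{u_j}$ lies in $[0,2\cdot8^SU_{j+1}]$. So two points that do not correspond have values of $q_c$ at least $U_j-2\cdot8^SU_{j+1}\ge U_{j+1}$ apart.

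Corresponding points share one endpoint of $[\ell_c,r_c]$, namely $r_c$ if $\tau_j$ is the man and $\ell_c$ otherwise. By alignment, the distance of the increment from that endpoint lies between $\frac12 4^{s_c}U_{j+1}$ and $4^{s_c}U_{j+1}$. The two scales differ, so the two increments differ by at least $U_{j+1}$.

**Step 5: counting.** Let $G_j$ be the set of order-$j$ remainders for which there are distinct levels $q^1,\dots,q^{2^j}$ such that $A_{i_j,q^k}$ occurs at the $k$th point for every $k$. By Lemma 5(a), this is a property of the remainder.

For fixed distinct levels, these events concern independent block lists of $i_j$. A union bound over the levels gives
$$P_j(G_j)\le\varepsilon^{2^j},\qquad\text{where }\varepsilon=Q/K\le K^{-1/2}.$$
By Step 4 and Lemma 5(b), every order-$j$ remainder in a regular sample belongs to $G_j$.

Put $\xi=\eta/2^{h+2}$. By the definition of a density,
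$$\tilde P_j\big(\bar X\in G_j,\ \bar\rho_j(\bar X)<\xi\varepsilon^{-2^j}\big)\le\xi,\qquad\tilde P_h(\rho_h<\xi)\le\xi .$$
A sample contains $2^{h-j-1}$ shared remainders of order $j$, and $2^h-1$ in total. Since $2^h\xi<\eta/2$, some regular sample satisfies $\rho_h\ge\xi$ and has $\bar\rho_j\ge\xi\varepsilon^{-2^j}$ at all its remainders. Expanding (D.1) at this sample gives
$$\xi\le\rho_h\le P(Z)^{-2^h}\,\xi^{-(2^h-1)}\,\varepsilon^{h2^{h-1}} .$$
Hence $P(Z)\le\varepsilon^{h/2}/\xi$. Since $1/\xi=(\log n)^{o(1)}$,
$$\alpha\le nP(Z)\le nK^{-h/4}/\xi=n^{-\Omega(\log\log\log n)} .$$
This proves the lower bound. The upper bound follows from Theorem 1(i) and Observation 1. ∎
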